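\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\HH{\mathfrak H}
\def\QZ{\Q_p/\Z_p}
\def\GQ{G_{\Q}}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\e{\varepsilon}
\def\ord{{\rm ord}}
\def\SL{{\rm SL}_2}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{Multiplicative subgroups of $J_0(N)$ and Fermat quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the odd part of the maximal $\mu$-type subgroup of the modular Jacobian $J_0(N)$ for every $N$. By theorems of Mazur and Vatsal, its $p$-primary part coincides with that of the Shimura subgroup when $p^2\nmid N$. We show that for $p^2\mid N$ it is usually larger, construct all its points from Siegel functions, and compute its structure. The answer depends on the Fermat quotients of the primes dividing $N$. For instance, $J_0(2p^2)$ contains $\mu_p$ if and only if $p$ is a Wieferich prime.
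\end{abstract}

\maketitle

\section{Introduction}

In his work on the Eisenstein ideal~\cite{Maz}, Barry Mazur proves two conjectures of Ogg~\cite{Ogg} on the Jacobian $J_0(N)$ of prime level. The first says that the rational torsion comes from the cusps. The second concerns the maximal subgroup of multiplicative type, or $\mu$-type,
\[
\cM(N)=\{x\in J_0(N)(\overline\Q)_{\rm tors}\,:\ \sigma x=\chi(\sigma)x\ \text{ for all }\sigma\in\GQ\},
\]
where $\chi$ is the cyclotomic character of $\GQ={\rm Gal}(\overline\Q/\Q)$. This finite group is dual to the Galois group of the largest unramified abelian covering of $X_0(N)$ over $\Q$ in which the cusp $\infty$ splits completely~\cite{KaL}. It contains the Shimura subgroup
\[
\Sigma(N)=\ker\bigl(J_0(N)\to J_1(N)\bigr),
\]
computed for all $N$ by Ling and Oesterl\'e~\cite{LO}. The second conjecture says that $\cM(N)=\Sigma(N)$ for prime $N$.

The first statement has recently been extended to all levels by Najman, Nie, Wei, Zhu and Zou~\cite{NNWZZ}. For the second, the strongest result known to us is due to Vatsal~\cite{Vat} (see also the survey~\cite[\S2.2]{AHP}): the $p$-primary parts $\cM(N)_p$ and $\Sigma(N)_p$ agree when $p$ is odd and $p^2\nmid N$.

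In this paper we compute $\cM(N)_p$ for all $N$ and all odd $p$. The table below lists the cases with $N\le200$ in which it differs from $\Sigma(N)_p$. Each group is given by the orders of its cyclic factors.

\medskip
\begin{center}
\begin{tabular}{cc|c|l||cc|c|l}
$N$&$p$&$\Sigma(N)_p$&$\cM(N)_p$&$N$&$p$&$\Sigma(N)_p$&$\cM(N)_p$\\
\hline
54&3&3&3, 3, 3&153&3&1&3\\
81&3&3&3, 9&162&3&3&3, 3, 3, 3, 9\\
90&3&1&3&171&3&9&3, 9\\
108&3&3&3, 3, 3, 3, 3&175&5&1&5\\
126&3&3&3, 3&180&3&1&3, 3\\
135&3&3&3, 3, 3&189&3&3, 3&3, 3, 3, 3\\
150&5&1&5&198&3&1&3\\
\end{tabular}
\end{center}
\medskip

\noindent
In general, write $N=p^nM$ with $p\nmid M$ and $n\ge2$, and let $t$ be the number of divisors of $M$. We will see that
\begin{equation}\label{index}
[\cM(N)_p:\Sigma(N)_p]=p^{\,t\lfloor n^2/4\rfloor-\lfloor n/2\rfloor-s}.
\end{equation}
Here $s=1$ if $n$ is odd. If $n$ is even, $s$ is the number of prime factors $\ell$ of $M$, counted with multiplicity, for which
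\begin{equation}\label{nonW}
\ell^{\,p-1}\not\equiv1\mod p^2 .
\end{equation}
Theorem~\ref{main} gives the full structure of $\cM(N)_p$. Its proof does not use the theorems of Mazur and Vatsal. We do not treat the $2$-primary part, which is of a different nature since every rational point of order $2$ lies in $\cM(N)$.

We represent torsion points by roots of modular functions and study their $q$-expansions by means of the unbounded denominators theorem of Calegari, Dimitrov and Tang~\cite{CDT}. This use of the theorem appears in the work of Yin~\cite{Yin} and of Chi, Liu and Nie~\cite{CLN}. In~\cite{NNWZZ} it is combined with the Eichler--Shimura relation and a lowering of the level, and Sections~\ref{sec:exp} and~\ref{sec:all} follow the same scheme. The results of~\cite{NNWZZ} over $\Q(\zeta_m)$ concern points of order prime to $m\varphi(m)$, so they do not apply to $\mu_p$.

The definitions are given in Section~\ref{sec:rad}, and Section~\ref{sec:exp} contains the $q$-expansion principle that we need. We construct roots of multiplicative type in Section~\ref{sec:siegel} and show in Section~\ref{sec:all} that there are no others. In Sections~\ref{sec:cusps} and~\ref{sec:points} we find out which of them come from points of $J_0(N)$.

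\section{Radicals of modular functions}\label{sec:rad}

We fix an odd prime $p$ and regard $\chi$ as a character with values in $\Z_p^\times$. We write $\HH$ for the upper half-plane, $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $\zeta_m=e(1/m)$ and $T^x=\mat1x01$.

Let $\cF$ be the field of modular functions on congruence subgroups whose expansion at $\infty$ has algebraic coefficients. The group ${\rm GL}_2^+(\Q)$ acts on $\cF$ by $f|\gamma=f\circ\gamma$, and $\GQ$ acts on the coefficients. If $f$ has level $L$, $\sigma\zeta_L=\zeta_L^\alpha$ and $\gamma=\mat abcd\in\SL(\Z)$, then
\begin{equation}\label{recip}
\sigma(f|\gamma)=(\sigma f)|\gamma',\qquad \gamma'\in\SL(\Z),\quad\gamma'\equiv\mat a{b\alpha}{c/\alpha}d \mod L,
\end{equation}
see~\cite[Theorem 6.6 and Proposition 6.9]{Sh}.

\begin{definition}
A radical is an element $v=f\otimes p^{-k}$ of $\cF^\times\otimes\QZ$ such that the order of $f$ at every point of $\HH$ is divisible by $p^k$. It is called multiplicative if $\sigma v=\chi(\sigma)v$ for all $\sigma\in\GQ$.
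\end{definition}

For a radical we have $f=F^{p^k}$ with $F$ meromorphic on $\HH$, and $v=0$ exactly when $F\in\cF$. Radicals form a group $\cV$, written additively, which is stable under both actions. Let $\cW_\infty$ and $\cW(N)$ be the groups of multiplicative radicals fixed by $T$ and by $\Gamma_0(N)$ respectively, and put $\cW=\bigcup_N\cW(N)$. The operators
\[
V_mv=v(m\tau),\qquad U_mv=\sum_{i\bmod m}v\Bigl(\frac{\tau+i}m\Bigr)
\]
preserve $\cW_\infty$ and map $\cW(N)$ to $\cW(Nm)$. The operator $V_m$ is injective and commutes with $U_{m'}$ when $(m,m')=1$.

\begin{lemma}\label{basic}
A radical $v\in\cW(N)$ has the following properties:
\begin{itemize}
\item[(i)] if $\gamma=\mat abcd\in\SL(\Z)$ and $N\mid cd$, then $v|\gamma$ is multiplicative; in particular, $w_Nv=v(-1/(N\tau))$ lies in $\cW(N)$;
\item[(ii)] $(U_\ell+V_\ell)v=(1+\ell)v$ for all but finitely many primes $\ell$.
\end{itemize}
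\end{lemma}

\begin{proof}
Write $v=f\otimes p^{-k}$. Choose a multiple $L\ge3$ of $N$ such that $f$ has level $L$ and its orders at the cusps of $X(L)$ are divisible by $p^k$.

In~\eqref{recip} the lower left entry of $\gamma'\gamma^{-1}$ is congruent to $cd/\alpha-cd$. So $N\mid cd$ implies $v|\gamma'=v|\gamma$, and (i) follows.

The function $f(L\tau)$ on $X_1(L^2)$ has divisor $p^kD$. Hence $V_Lv$ is the image of $[D]$ under the homomorphism
\[
J_1(L^2)[p^\infty]\to\cV,\qquad [D']\mapsto f'\otimes p^{-k'}\quad\text{where }\ {\rm div} f'=p^{k'}D'.
\]
We use the model of $X_1(L^2)$ given by the functions with rational $q$-expansion. Then this homomorphism commutes with $\GQ$ and with the diamond and Hecke operators. For $\ell\nmid pL$ the Eichler--Shimura relation reads $T_\ell={\rm Frob}_\ell+\ell\,{\rm Frob}_\ell^{-1}$, up to a diamond operator in each term. The radical $V_Lv$ is fixed by $\Gamma_0(L^2)$. Therefore the diamond operators act on it trivially, $T_\ell$ acts as $U_\ell+V_\ell$, and ${\rm Frob}_\ell$ acts as $\ell$. This proves (ii) for $V_Lv$, and hence for $v$.
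\end{proof}

\section{Expansions of radicals}\label{sec:exp}

For a number field $K$ put $R_K=\mathcal O_K\otimes\Z_{(p)}$. This is a principal ideal domain, so $R_K[[q^{1/L}]]$ is factorial. Let $\cL$ be the union of the fraction fields of these rings over all $K$ and $L$. It contains $\cF$, because modular forms on congruence subgroups have bounded denominators. Constants and powers of $q$ vanish in $\cL^\times\otimes\QZ$.

\begin{lemma}\label{inj}
The map $\cV\to\cL^\times\otimes\QZ$ is injective.
\end{lemma}

This is where the following theorem enters.

\medskip
\noindent{\bf Theorem} (Calegari, Dimitrov and Tang, Theorem 1.0.1 and Remark 6.3.1 in~\cite{CDT}).
\emph{Let $F$ be a modular form of integral weight on a subgroup of finite index in $\SL(\Z)$, holomorphic on $\HH$ and meromorphic at the cusps. If its expansion at $\infty$ lies in $\mathcal O_K[[q^{1/L}]]$ for some number field $K$ and some $L$, then $F$ is a modular form on a congruence subgroup.}
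\medskip

\begin{proof}[Proof of Lemma~\ref{inj}]
Let $P=p^k$ and let $f\otimes P^{-1}$ be a radical. Suppose that $f$ has level $L\ge3$ and coefficients in $K\ni\zeta_L$, and put $\xi=q^{1/L}$. Let $R$ be either $R_K$ or the localization of $\mathcal O_K$ at a prime. Over the affine ring of $Y(L)_K$, the function $f$ generates the $P$-th power of an invertible ideal. That ring embeds in $R((\xi))\otimes K$, which is factorial, and there the ideal becomes principal. Hence
\begin{equation}\label{factor}
f=c\,\xi^a\,u\,g^P,\qquad c\in K^\times,\quad u\in1+\xi R[[\xi]],\quad g\in{\rm Frac}\,R[[\xi]].
\end{equation}

Now let $f=F^P$ with $F\in\cL$. Multiplying $F$ by a polynomial in $j$, we may assume that $F$ is holomorphic on $\HH$ and that the coefficients of $f$ are algebraic integers. Enlarge $K$ and $L$ so that $F\in{\rm Frac}\,R_K[[\xi]]$. Let $R$ be the localization of $\mathcal O_K$ at a prime. If this prime lies above $p$, then $F\in{\rm Frac}\,R[[\xi]]$ by assumption. Otherwise the same follows from~\eqref{factor}, since $u^{1/P}\in R[[\xi]]$. As $R((\xi))$ is integrally closed and contains $F^P$, it contains $F$. Thus $F$ has coefficients in $\mathcal O_K$. It is invariant under the kernel of a character $\Gamma(L)\to\mu_P$. The theorem above, applied to the product of $F$ and a power of $\Delta$, gives $F\in\cF$.
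\end{proof}

Put $O_k=\Z_{(p)}[\zeta_{p^k}]$ and $E_k=1+qO_k[[q]]$.

\begin{lemma}\label{descent}
Let $v\in\cW_\infty$ be killed by $P=p^k$. Then the image of $v$ in $\cL^\times\otimes\QZ$ is $u\otimes P^{-1}$ for a unique $u\in E_k/E_k^P$, and $\sigma u=u^{\chi(\sigma)}$ in this quotient.
\end{lemma}

\begin{proof}
If an element of $1+\xi R_K[[\xi]]$ is a $P$-th power in $\cL$, then its root with constant term $1$ again lies in $1+\xi R_K[[\xi]]$. Indeed, this root belongs to $K[[\xi]]$, and the rings defining $\cL$ are integrally closed. This proves uniqueness, and the last assertion follows from it.

By~\eqref{factor} the image of $v$ is $u_1\otimes P^{-1}$ with $u_1\in1+\xi R_K[[\xi]]$. We take $K$ to be Galois over $\Q$ and to contain $\zeta_P$. Let $\mathcal G$ be the finite group of automorphisms of $K((\xi))$ generated by ${\rm Gal}(K/\Q(\zeta_P))$ and $\xi\mapsto\zeta_L\xi$. It fixes $u_1\otimes P^{-1}$. Put $F_1=u_1^{1/P}$. By the remark above, $\sigma\mapsto\sigma F_1/F_1$ is a cocycle of $\mathcal G$ with values in $1+\xi R_K[[\xi]]$. Hilbert's Theorem 90 gives $g\in{\rm Frac}\,R_K[[\xi]]$ such that $F_1/g$ is fixed by $\mathcal G$. So $u_1/g^P$ lies in ${\rm Frac}\,O_k[[q]]$.

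The prime elements of $O_k[[q]]$ other than $q$ and $\zeta_P-1$ are unramified in $R_K[[\xi]]$. They therefore occur in $u_1/g^P$ with exponents divisible by $P$. Removing these factors, a constant and a power of $q$, we are left with $u\in E_k$.
\end{proof}

Take $k=1$. Put $\pi=\zeta_p-1$ and $E^{(i)}=1+\pi^iqO_1[[q]]$. The group ${\rm Gal}(\Q(\zeta_p)/\Q)$ has order prime to $p$ and acts on $E^{(i)}/E^{(i+1)}$ by $\chi^i$. The binomial series shows that $E^{(p)}\subset E_1^p$, and we have $E^{(1)}\cap E_1^p=(E^{(1)})^p\subset E^{(2)}$. In the range $0\le i<p$ one has $\chi^i\equiv\chi$ modulo $p$ only for $i=1$. It follows that the $\chi$-eigenspace of $E_1/E_1^p$ is isomorphic to $E^{(1)}/E^{(2)}\cong q\F_p[[q]]$. Hence every $v\in\cW_\infty[p]$ is represented by a series
\[
u\equiv1+\pi\,\beta(v)\mod\pi^2,
\]
and by Lemma~\ref{inj} this defines an injective homomorphism
\[
\beta:\ \cW_\infty[p]\to q\F_p[[q]].
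\]
The invariant $\beta$ and part (iii) of the next lemma are elementary forms of facts known for cyclic extensions of absolutely unramified local fields, cf.~\cite{Kur}.

\begin{lemma}\label{beta}
Let $v\in\cW_\infty[p]$ and $\beta(v)=\sum b_iq^i$. Then
\begin{itemize}
\item[(i)] $\beta(V_mv)=\sum b_iq^{mi}$ and $\beta(U_mv)=m\sum b_{mi}q^i$; in particular, $U_pv=0$;
\item[(ii)] if $\beta(v)\in\F_p[[q^m]]$, then $v$ is fixed by $T^{1/m}$;
\item[(iii)] if $v\in p\,\cW_\infty$, then $\beta(v)\in\F_p[[q^p]]$.
\end{itemize}
\end{lemma}

\begin{proof}
The radicals $V_mv$ and $U_mv$ are represented by $u(q^m)$ and $\prod_iu(\zeta_m^iq^{1/m})$, which gives (i).

Suppose that $\beta(v)=b(q^m)$, and let $u_0$ be the element of the $\chi$-eigenspace corresponding to $b$. Then $u_0(q^m)$ represents $v$, and (ii) follows from Lemma~\ref{inj}.

Let $v=pv'$, and let $u'\in E_2$ represent $v'$. Put $\theta=q\frac d{dq}$. The trace divided by $p$ is an $O_1$-linear projection ${\rm pr}:O_2\to O_1$. It is invariant under any $\sigma$ with $\chi(\sigma)=1+p$. For such $\sigma$, Lemma~\ref{descent} gives
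\[
\sigma(\theta u'/u')\equiv(1+p)\,\theta u'/u'\mod p^2 .
\]
Applying ${\rm pr}$ to the coefficients, we get ${\rm pr}(\theta u'/u')\equiv0$ modulo $p$. On the other hand, $u'/u$ is a $p$-th power in $\cL$, hence in $E_2$. So $\theta u/u\equiv\theta u'/u'$ modulo $p$, and applying ${\rm pr}$ again we find that $p$ divides $\theta u/u$. Since $\pi^2\mid p$ and $\theta u/u\equiv\pi\,\theta\beta(v)$ modulo $\pi^2$, we conclude that $\theta\beta(v)=0$.
\end{proof}

The next statement is an analog of a lemma of Atkin and Lehner~\cite{AL}.

\begin{lemma}\label{lower}
Let $v\in\cW(N)[p]$, and suppose that $\beta(v)\in\F_p[[q^\ell]]$ for a prime $\ell$. If $\ell\mid N$, then $v=V_\ell v'$ with $v'\in\cW(N/\ell)[p]$. If $\ell\nmid N$, then $v=0$.
\end{lemma}

\begin{proof}
We know that $T^{1/\ell}$ fixes $v$. Let $\ell\mid N$. Then $v'=v(\tau/\ell)$ is fixed by $T$ and by the matrices in $\Gamma_0(N/\ell)$ whose upper right entry is divisible by $\ell$. These generate $\Gamma_0(N/\ell)$.

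Let $\ell\nmid N$. Choose $\gamma_1,\gamma_2\in\Gamma_0(N)$ with first columns $(1,N)$ and $(\ell+N,\ell N)$. Then $\gamma=\gamma_2^{-1}T^{1/\ell}\gamma_1$ fixes $v$ and has the form $\mat{1/\ell}*0\ell$. So $v$ is fixed by $\gamma^iT\gamma^{-i}=T^{1/\ell^{2i}}$. Thus $v\in V_{\ell^{2i}}\cW_\infty[p]$ for all $i$, and $\beta(v)=0$ by Lemma~\ref{beta}(i).
\end{proof}

\begin{lemma}\label{semistable}
If $p^2\nmid N$, then $\cW(N)=0$.
\end{lemma}

\begin{proof}
We may assume that $N=pM$ with $p\nmid M$. It is enough to consider $v\in\cW(N)[p]$. Take $\gamma=\mat abMp\in\SL(\Z)$. The matrices $1$ and $\gamma T^i$, $0\le i<p$, represent $\Gamma_0(N)\backslash\Gamma_0(M)$. The radical $v|\gamma$ is fixed by $T^p$, and it is multiplicative by Lemma~\ref{basic}(i). So $V_p(v|\gamma)\in\cW_\infty[p]$, and Lemma~\ref{beta}(i) gives
\[
\sum_iv|\gamma T^i=U_pV_p(v|\gamma)=0 .
\]
Hence $v$ equals its trace to $\Gamma_0(M)$. We have shown that $\cW(pM)[p]=\cW(M)[p]$. It follows that $V_pv$ also lies in $\cW(M)[p]$, and then $V_pv=0$ by Lemma~\ref{lower}.
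\end{proof}

\section{Radicals of Siegel functions}\label{sec:siegel}

Let $B(x)$ be the function of period $1$ which equals $x^2-x+\frac16$ on $[0,1]$. For a nonzero $(x,y)\in(\Q/\Z)^2$, written with $0\le x<1$, the Siegel function is
\[
g_{x,y}=q^{B(x)/2}\prod_{i\ge0}\bigl(1-e(y)q^{i+x}\bigr)\prod_{i\ge1}\bigl(1-e(-y)q^{i-x}\bigr).
\]
It lies in $\cF$ and has no zeros or poles on $\HH$. For $\gamma\in\SL(\Z)$, the function $g_{x,y}|\gamma$ equals $g_{(x,y)\gamma}$ up to a root of unity~\cite[Ch.~2, \S1]{KuL}.

Let $P=p^r$ with $r\ge1$. To an odd function $\e:(\Z/P)^\times\to\Z$ we attach
\begin{equation}\label{Phi}
\Phi_\e(\tau)=\prod_{\substack{a\ge1\\p\nmid a}}\ \prod_{b\in(\Z/P)^\times}(1-\zeta_P^bq^a)^{\e(ab)}=\prod_{(a,b)/\pm}g_{a/P,\,b/P}(P\tau)^{\e(ab)} .
\end{equation}
The last product runs over the pairs of units modulo $P$ up to sign. The powers of $q$ cancel because $\e$ is odd. Matrices that are diagonal modulo $P$ preserve $ab$, and $\mat0{-1}10$ changes its sign. Hence $\Gamma_0(P^2)$ multiplies $\Phi_\e$ by roots of unity, and $\Phi_\e(-1/(P^2\tau))$ is a constant multiple of $\Phi_\e(\tau)^{-1}$. An element $\sigma\in\GQ$ replaces $\e(z)$ by $\e(z/\chi(\sigma))$.

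We now twist these units in the manner of Soul\'e~\cite{Sou}.

\begin{definition}
Fix an odd function $\e_r:(\Z/p^r)^\times\to\Z$ with $\e_r(z)\equiv z^{-1}$ modulo $p^r$. We put $\kappa_r=\Phi_{\e_r}\otimes p^{-r}\in\cV$ and $\kappa_0=0$.
\end{definition}

\begin{lemma}\label{kappa}
For $r\ge1$ the radical $\kappa_r$ has the following properties:
\begin{itemize}
\item[(i)] $\kappa_r\in\cW(p^{2r})$ and $w_{p^{2r}}\kappa_r=-\kappa_r$;
\item[(ii)] $p\kappa_r=V_p\kappa_{r-1}$ and $U_p\kappa_r=\kappa_{r-1}$;
\item[(iii)] $\beta(\kappa_1)=\sum_{a,i\ge1,\ p\nmid a}a^{-1}q^{ai}=q+\dots$
\end{itemize}
\end{lemma}

\begin{proof}
The radical $\Phi_\e\otimes P^{-1}$ depends only on $\e$ modulo $P$, and $\e_r(z/\alpha)\equiv\alpha\,\e_r(z)$. So (i) follows from the remarks above.

For $r=1$, part (ii) holds because $\sum_b\e_1(ab)=0$. Let $r\ge2$. In $p\kappa_r$ we may replace $\e_r$ by $\e_{r-1}$, viewed as a function modulo $P$. The product of $1-\zeta_P^bq^a$ over a class of $b$ modulo $P/p$ is $1-\zeta_{P/p}^bq^{pa}$, and the first formula follows. The operator $U_p$ takes $1-\zeta_P^bq^a$ to $1-\zeta_{P/p}^bq^a$. The sum of $\e_r(ab)$ over a class of $b$ modulo $P/p$ is congruent to $p\,\e_{r-1}(ab)$ modulo $P$. This gives the second formula.

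For (iii) we use
\[
1-\zeta_p^bq^a\equiv(1-q^a)\Bigl(1-\pi b\,\frac{q^a}{1-q^a}\Bigr)\mod\pi^2,
\]
together with $\sum_b\e_1(ab)=0$ and $\sum_b\e_1(ab)\,b\equiv-a^{-1}$ modulo $p$.
\end{proof}

\section{All multiplicative radicals}\label{sec:all}

Let $\cX$ be the group of finitely supported families $x=(x_\delta)_{\delta\ge1}$ with $x_\delta\in\QZ$ and $\delta x_\delta=0$. Let $\cX(N)$ be the subgroup of families supported on the divisors of $N$ for which also $(N/\delta)x_\delta=0$. For $p^r\mid\delta$ and $X\in\Z$ put
\[
[\delta,Xp^{-r}]=X\cdot V_{\delta/p^r}\kappa_r .
\]
By Lemma~\ref{kappa}(ii), this depends only on $\delta$ and on the class of $Xp^{-r}$ in $\QZ$. So $\kappa(x)=\sum_\delta[\delta,x_\delta]$ defines a homomorphism $\cX\to\cW$.

\begin{theorem}\label{all}
The map $\kappa:\cX\to\cW$ is an isomorphism, and it takes $\cX(N)$ onto $\cW(N)$ for every $N$.
\end{theorem}

We begin with the radicals of order $p$.

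\begin{lemma}\label{basis}
The radicals $V_m\kappa_1$, $m\ge1$, form a basis of $\cW[p]$ over $\F_p$.
\end{lemma}

\begin{proof}
They are independent because $\beta(V_m\kappa_1)=q^m+\dots$. Put $\beta_1=\beta(\kappa_1)$. Let $v\in\cW[p]$, and let $S$ be a finite set of primes containing $p$ and the exceptions in Lemma~\ref{basic}(ii). The coefficients of both $\beta(v)$ and $\beta_1$ satisfy
\[
\ell\,b_{\ell i}+b_{i/\ell}=(1+\ell)\,b_i\qquad(\ell\notin S),
\]
where $b_{i/\ell}=0$ for $\ell\nmid i$. A solution of these equations is determined by the $b_i$ with $i$ a product of primes in $S$. Since $\beta_1=q+\dots$, the solutions form a free module with generator $\beta_1$ over $\F_p[[V_\ell:\ell\in S]]$. Thus $\beta(v)=h\beta_1$ for a power series $h$, and we must show that $h$ is a polynomial. This is the case $A=S$, $g=1$ of the following claim.

\smallskip
\emph{Let $A\subset S$ be empty or contain $p$. Let $h$ be a power series in the $V_\ell$ with $\ell\in A$, and let $g$ be a nonzero polynomial in the $V_\ell$ with $\ell\in S\setminus A$. If $gh\beta_1=\beta(v)$ for some $N$ and some $v\in\cW(N)[p]$, then $h$ is a polynomial.}
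\smallskip

The claim is trivial for $A=\emptyset$. Otherwise choose $\ell\in A$, with $\ell\ne p$ unless $A=\{p\}$. We use induction on $|A|$, and for fixed $A$ on $\ord_\ell N$. Write $h=h_0+V_\ell h_1$, where $h_0$ does not involve $V_\ell$.

If $\ell=p$, then $h_0$ is a constant. If $\ell\ne p$, the operator $1-\ell^{-1}V_\ell U_\ell$ preserves $\cW[p]$ and deletes from $\beta$ the terms $q^i$ with $\ell\mid i$. It takes $gh\beta_1$ to $g\,(1-V_\ell)(1-\ell^{-1}V_\ell)\,h_0\beta_1$. So $h_0$ is a polynomial by the claim for $A\setminus\{\ell\}$.

If $\ell=p$ and $p^2\nmid N$, then $v=0$ by Lemma~\ref{semistable}, and $h=0$. In all other cases $v-gh_0\kappa_1$ lies in $\cW(N')$ for some $N'$ with $\ord_\ell N'=\ord_\ell N$. Its image under $\beta$ is $V_\ell\,gh_1\beta_1$. By Lemma~\ref{lower}, either $h_1=0$, or $\ell\mid N'$ and $gh_1\beta_1=\beta(v')$ with $v'\in\cW(N'/\ell)[p]$. In the latter case $h_1$ is a polynomial by induction.
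\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Since $[\delta,1/p]=V_{\delta/p}\kappa_1$, the lemma says that $\kappa$ is an isomorphism on the $p$-torsion. In particular, $\kappa$ is injective.

We prove that $v\in\cW$ lies in the image by induction on the order of $v$. As $pv$ lies in the image, we can write
\[
pv=p\,\kappa(x)+\sum_{r\ge1,\ p\nmid d}c_{r,d}\,V_d\kappa_r,\qquad0\le c_{r,d}<p .
\]
Suppose that some $c_{r,d}$ is nonzero, and take the largest such $r$. Applying $U_p^{r-1}$ and Lemma~\ref{kappa}(ii), we find that $\sum_dc_{r,d}V_d\kappa_1$ lies in $p\,\cW$. The image of this radical under $\beta$ begins with a term $cq^d$, where $c\ne0$ and $p\nmid d$. This contradicts Lemma~\ref{beta}(iii). Hence $v-\kappa(x)$ is killed by $p$, and $\kappa$ is surjective.

It remains to compare the levels. If $p^r$ divides both $\delta$ and $L/\delta$, then Lemma~\ref{kappa}(i) shows that $[\delta,p^{-r}]\in\cW(L)$ and
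\begin{equation}\label{fricke}
w_L[\delta,p^{-r}]=-[L/\delta,p^{-r}] .
\end{equation}
In particular, $\kappa(\cX(N))\subset\cW(N)$. Conversely, let $v=\kappa(x)\in\cW(N)$. By Lemma~\ref{basic}(i) we have $w_Nv=\kappa(x')$ for some $x'\in\cX$. Choose a multiple $L$ of $N$ with $x\in\cX(L)$. By~\eqref{fricke}, the identity $w_Lv=V_{L/N}w_Nv$ becomes
\[
-\sum_\delta[L/\delta,x_\delta]=\sum_{\delta'}[L\delta'/N,x'_{\delta'}] .
\]
If $x_\delta\ne0$, it follows that $\delta'=N/\delta$ is an integer and $x_\delta=-x'_{\delta'}$. So $N/\delta$ kills $x_\delta$, and $x\in\cX(N)$.
\end{proof}

\section{Residues at the cusps}\label{sec:cusps}

We now return to a fixed level. Let $\cF_N$ be the function field of $X_0(N)$ over $\overline\Q$. Let $H(N)\subset\cF_N^\times\otimes\QZ$ consist of the elements $f\otimes p^{-k}$ for which $f=F^{p^k}$ with $F$ meromorphic on $\HH$. Such an element is determined by its character $\phi:\Gamma_0(N)\to\QZ$, given by $F|\gamma=e(\phi(\gamma))F$.

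Every cusp is equivalent to some $a/c$ with $(a,c)=1$ and $c\mid N$, and its width is $w=N/(c^2,N)$. We define the \emph{residue} at this cusp as
\[
p^{-k}\,\ord_{a/c}(f)=\phi\mat{1-acw}{a^2w}{-c^2w}{1+acw}\in\QZ .
\]
As in Section~\ref{sec:rad}, the group $J_0(N)[p^\infty]$ embeds in $H(N)$. If $p^2\mid N$, then $X_0(N)$ has no elliptic points of order $p$, so the image consists exactly of the elements whose residues all vanish.

Kummer theory for the covering $X_1(N)\to X_0(N)$ identifies
\[
D(N)={\rm Hom}\bigl((\Z/N)^\times,\QZ\bigr)
\]
with a subgroup of $H(N)$. The element $\psi\in D(N)$ has character $\mat abcd\mapsto\psi(d)$ and residues $\psi(1+acw)$. It is multiplicative by~\eqref{recip}, and the map $V_m:H(N)\to H(Nm)$ sends $\psi$ to $\psi$. By the definition of the Shimura subgroup,
\begin{equation}\label{shimura}
\Sigma(N)_p=J_0(N)[p^\infty]\cap D(N).
\end{equation}
Let $H^-(N)$ be the subgroup of $H(N)$ on which complex conjugation acts by $-1$. It contains all multiplicative elements.

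\begin{lemma}\label{kernel}
The kernel of the natural map $H^-(N)\to\cV$ is $D(N)$.
\end{lemma}

\begin{proof}
Complex conjugation takes $F(\tau)$ to $\overline{F(-\bar\tau)}$. Hence the character of an element of $H^-(N)$ satisfies $\phi\mat a{-b}{-c}d=\phi\mat abcd$. Since $p$ is odd, $\phi$ vanishes on $T$ and on $\mat10N1$. For an element of the kernel, $\phi$ also vanishes on some $\Gamma(L)$ with $N\mid L$. Row reduction modulo each prime power dividing $L$ shows that $T$ and $\mat10N1$ generate $\Gamma_1(N)$ modulo $\Gamma(L)$. So $\phi$ vanishes on $\Gamma_1(N)$. The opposite inclusion is clear.
\end{proof}

It follows that the maps $H^-(N)\to H^-(Nm)$ induced by $\cF_N\subset\cF_{Nm}$ are injective. We treat them as inclusions. For $\alpha$ prime to $p$ we write
\[
\lambda(\alpha)=\frac{\alpha^{p-1}-1}p
\]
for the Fermat quotient. It satisfies $\lambda(\alpha\alpha')\equiv\lambda(\alpha)+\lambda(\alpha')$ modulo $p$.

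\begin{lemma}\label{lifts}
For $r\ge1$ there exist lifts $k_r\in H^-(p^{2r})$ of $\kappa_r$ and numbers $\rho_r\in\frac1{2p^2}+\frac1p\Z_p$ with the following properties.
\begin{itemize}
\item[(i)] Let $P=p^r$ divide $\delta$, and let $\delta P\mid N$. The residue of $V_{\delta/P}k_r\in H(N)$ at $a/c$ is zero if $\ord_pc\ne\ord_p\delta$. Otherwise it equals
\begin{equation}\label{residue}
\frac{acw}P\Bigl(\rho_r+\frac{\lambda(\alpha)}{2p}\Bigr),\qquad\alpha=\frac{\delta ac}{(c,\delta)^2}.
\end{equation}
\item[(ii)] One has $pk_{r+1}=V_pk_r$. The element $\psi_0=pk_1$ of $D(p^2)$ is nonzero, and $k_1$ is fixed by ${\rm Gal}(\overline\Q/\Q(\zeta_p))$.
\end{itemize}
\end{lemma}

\begin{proof}
Some power $\Phi_{\e_r}^m$ lies in $\cF_{P^2}$. Put $k'_r=\Phi_{\e_r}^m\otimes(mP)^{-1}$. This is a lift of $\kappa_r$, and it lies in $H^-(P^2)$ because complex conjugation inverts $\Phi_{\e_r}$. We first prove (i) for $k'_r$.

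Write $\delta a/c=A/C$ in lowest terms, so that $AC=\alpha$. By~\eqref{Phi} the residue in question is
\begin{equation}\label{sum}
\frac{w\,(c,\delta)^2}{4\delta P}\sum_{y,z\in(\Z/P)^\times}\e_r(yz)\,B\Bigl(\frac{Ay+Cz}P\Bigr).
\end{equation}
Expand $\e_r$ in odd Dirichlet characters $\omega$ modulo $P$, and expand $B$ in its Fourier series. The sum becomes a combination of products of Gauss sums $G(\omega,iA)\,G(\omega,iC)$ with $i\ne0$. If $\omega$ has conductor $p^f>1$, then $G(\omega,i)=\sum_y\omega(y)\zeta_P^{iy}$ vanishes unless $\ord_pi=r-f$. So~\eqref{sum} is zero when $p\mid AC$, that is, when $\ord_pc\ne\ord_p\delta$.

To treat the other case we put, for an odd function $\eta:(\Z/P)^\times\to\Z$,
\[
R(\eta)=\frac14\sum_{y,z}\eta(yz)\,B\Bigl(\frac{y+z}P\Bigr),\qquad I(\eta)=\sum_z\eta(z)\,z\in\Z/P .
\]
We have $P\,B(i/P)\equiv i^2/P$ modulo $\Z_p$. The terms $y^2$ and $z^2$ of $(y+z)^2$ contribute nothing, because $\eta$ is odd. Hence
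\begin{equation}\label{PR}
P\,R(\eta)\equiv\frac{\varphi(P)\,I(\eta)}{2P}\equiv-\frac{I(\eta)}{2p}\mod\Z_p .
\end{equation}
Let $p\nmid\alpha$, and define $\eta$ by $\e_r(z/\alpha)=\alpha\,\e_r(z)+P\eta(z)$. Multiplying these equalities over all $z$ gives $\alpha^{\varphi(P)}\bigl(1+PI(\eta)/\alpha\bigr)\equiv1$ modulo $pP$. Therefore $I(\eta)\equiv-\alpha\lambda(\alpha)$ modulo $p$, which is a form of Lerch's congruence. Now~\eqref{sum} equals
\[
\frac{acw}{P\alpha}\bigl(\alpha R(\e_r)+P\,R(\eta)\bigr),
\]
and by~\eqref{PR} this is~\eqref{residue} with $\rho'_r=R(\e_r)$ in place of $\rho_r$.

Next we locate $\rho_r'$. For $r=1$, formula~\eqref{PR} gives $p\rho'_1\equiv\frac1{2p}$ modulo $\Z_p$. Now view $\e_r$ as a function modulo $pP$. This does not change $R(\e_r)$, because $\sum_{i\bmod p}B(x+i/p)=B(px)/p$. Modulo $pP$ both $I(\e_r)$ and $I(\e_{r+1})$ are congruent to $\varphi(pP)$. Hence $\eta=(\e_{r+1}-\e_r)/P$ has $I(\eta)\equiv0$ modulo $p$. By~\eqref{PR} for the modulus $pP$, we get $p\rho'_{r+1}\equiv p\rho'_r$ modulo $\Z_p$. Thus $\rho'_r\in\frac1{2p^2}+\frac1p\Z_p$ for all $r$.

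Finally we adjust the lifts. Put $k_1=k'_1$ and $\rho_1=\rho'_1$. Then $pk_1\in D(p^2)$ by Lemma~\ref{kernel}, and its residue at $1/p$ is $p\rho_1\ne0$. Suppose that $k_r$ has been chosen. By Lemmas~\ref{kappa}(ii) and~\ref{kernel}, the element $\psi=pk'_{r+1}-V_pk_r$ lies in $D(p^{2r+2})$. Its residue at $1/p^{r+1}$ is
\[
\psi(1+p^{r+1})=p\rho'_{r+1}-p\rho_r=0 .
\]
So $\psi\in D(p^{r+1})$, and $\psi=p\psi'$ with $\psi'\in D(p^{r+2})$. Put $k_{r+1}=k'_{r+1}-\psi'$, so that (ii) holds. In the situation of (i) for $r+1$, the residue $\psi'(1+acw)$ is killed by $p$ and is linear in $acw$. It vanishes unless $\ord_pN=2r+2$ and $\ord_pc=\ord_p\delta=r+1$. Hence (i) holds for $k_{r+1}$ with some $\rho_{r+1}\in\rho'_{r+1}+\frac1p\Z_p$.
\end{proof}

For $r\ge1$, $p^r\mid\delta$ and $X\in\Z$ put $\{\delta,Xp^{-r}\}=X\cdot V_{\delta/p^r}k_r$. By Lemma~\ref{lifts}(ii), this depends only on $\delta$ and on the number $y=Xp^{-r}\in\Z[1/p]$. It is additive in $y$, it lifts $[\delta,y]$, and $\{\delta,1\}=\psi_0$.

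Let $p^2\mid N$, and let $\cX^0(N)\subset\cX(N)$ be the subgroup defined by $\sum_\delta x_\delta=0$. A family $x\in\cX^0(N)$ is supported on the $\delta$ with $p\mid\delta$ and $p\mid N/\delta$. For these $\delta$ choose representatives $y_\delta\in\Z[1/p]$ of $x_\delta$ with $\sum y_\delta=0$, and put
\[
k(x)=\sum_\delta\{\delta,y_\delta\}\in H^-(N).
\]
This element does not depend on the choice, and it is additive in $x$.

\begin{theorem}\label{open}
If $p^2\mid N$, the group of multiplicative elements of $H(N)$ is $k(\cX^0(N))\oplus D(N)$.
\end{theorem}

\begin{proof}
The group $\GQ$ acts on $\{\delta,y\}$ through its abelian quotient. Hence $(\sigma-\chi(\sigma))\{\delta,y\}$ lies in $H^-(L)$ for some $L$, and then in $D(L)$ by Lemma~\ref{kernel}. Denote this function of $\sigma$ by $o(y)$. It does not depend on $\delta$, because $V_m$ commutes with $\GQ$, fixes $D(L)$ and takes $\{\delta,y\}$ to $\{m\delta,y\}$. So $o$ is a homomorphism on $\Z[1/p]$.

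We have $o(1)=0$, since $\psi_0$ is multiplicative. If $\chi(\sigma)=1+p$, then $o(1/p)(\sigma)=-pk_1\ne0$. Therefore the kernel of $o$ is exactly $\Z$.

By Theorem~\ref{all} and Lemma~\ref{kernel}, every multiplicative element of $H(N)$ has the form $\sum\{\delta,y_\delta\}+\psi$, where $\psi\in D(N)$ and the $y_\delta$ represent a unique $x\in\cX(N)$. By the above, such a sum is multiplicative exactly when $\sum y_\delta\in\Z$, that is, when $x\in\cX^0(N)$.
\end{proof}

\section{From radicals to points of $J_0(N)$}\label{sec:points}

Let $N=p^nM$ with $p\nmid M$, and put $r=\lfloor n/2\rfloor$. For $n\ge2$ let $\cY(N)\subset\cX^0(N)$ be the subgroup defined by the following conditions. If $n$ is odd, we require
\begin{equation}\label{odd}
p^{r-1}\sum_{d\mid M}x_{p^rd}=0 .
\end{equation}
If $n$ is even, we require
\begin{equation}\label{even}
p^{r-1}\sum_{d\mid M,\ \ell^i\mid d}x_{p^rd}=0
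\end{equation}
for every prime power $\ell^i>1$ dividing $M$ such that $\ell$ satisfies~\eqref{nonW}. The number of conditions is the integer $s$ of the introduction. As there, $t$ is the number of divisors of $M$. We write $C_i=\Z/p^i$ and $A_i=(C_1\times\dots\times C_i)^{2t}$, with $C_0=A_0=0$. The group $D=D(M)$ is isomorphic to the $p$-primary part of $(\Z/M)^\times$.

\begin{theorem}\label{main}
Let $p$ be an odd prime. If $n\le1$, then $\cM(N)_p=\Sigma(N)_p$. If $n\ge2$, then $\cM(N)_p/\Sigma(N)_p\cong\cY(N)$, and the two groups are given by the following table.

\medskip
\begin{center}
\begin{tabular}{c|c|c}
$n$&$\Sigma(N)_p$&$\cM(N)_p$\\
\hline
&&\\[-8pt]
$2$&$D$&$D\times C_1^{\,t-1-s}$\\[3pt]
$2r+1\ge3$&$D\times C_r$&$D\times A_{r-1}\times C_{r-1}\times C_r^{\,2t-1}$\\[3pt]
$2r\ge4$&$D\times C_{r-1}$&$D\times A_{r-2}\times C_{r-2}\times C_{r-1}^{\,2t+s-1}\times C_r^{\,t-s}$\\
\end{tabular}
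\end{center}
\end{theorem}

Formula~\eqref{index} and the table in the introduction are read off from this theorem. So are the next two statements.

\begin{corollary}
For an odd prime $p$, the equality $\cM(N)_p=\Sigma(N)_p$ holds in the following cases and in no others: $p^2\nmid N$; $N=p^2$; $N=p^3$; $N=p^2\ell^i$ for a prime $\ell\ne p$ with $\ell^{p-1}\not\equiv1$ modulo $p^2$.
\end{corollary}

\begin{corollary}
For an odd prime $p$, the Jacobian $J_0(2p^2)$ contains a Galois submodule isomorphic to $\mu_p$ if and only if $2^{p-1}\equiv1$ modulo $p^2$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $\cM(N)_p\subset H^-(N)$ maps to $\cW(N)$. The kernel of this map is $\Sigma(N)_p$, by Lemma~\ref{kernel} and~\eqref{shimura}. For $n\le1$ we conclude by Lemma~\ref{semistable}.

Let $n\ge2$. By Theorem~\ref{open}, the group $\cM(N)_p$ consists of the elements $k(x)+\psi$ with $x\in\cX^0(N)$ and $\psi\in D(N)$ whose residues vanish.

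At every cusp, $cw$ is divisible by $p^{n-r}$ and by all primes dividing $M$. Hence the component of $\psi$ in $D(M)$ has no residues, and $\psi(1+acw)=acw\,\nu$ for some $\nu\in p^{-n}\Z_p$ independent of the cusp. Every such $\nu$ occurs. In particular,
\[
\Sigma(N)_p=D(M)\times D(p^{n-r})\cong D\times C_{n-r-1} .
\]
Write $c=p^jc'$ with $c'\mid M$. For $j=0$ and $j=n$ the residue of $k(x)+\psi$ is zero. For $0<j<n$ put $r_j=\min(j,n-j)$. By Lemma~\ref{lifts}(i) the residue is
\begin{equation}\label{total}
acw\biggl(\nu+\sum_{d\mid M}y_{p^jd}\Bigl(\rho_{r_j}+\frac{\lambda(ac')+\lambda(d)-2\lambda((c',d))}{2p}\Bigr)\biggr).
\end{equation}
Here $\ord_p(acw)=n-r_j$, $y_{p^jd}\in p^{-r_j}\Z$ and $\ord_p\rho_{r_j}=-2$. So the sum over $d$ contributes nothing unless $|n-2j|\le1$, and in that case $r_j=r$.

\smallskip
Suppose that $n=2r+1$, and put $S_j=p^r\sum_dy_{p^jd}$ for $j=r,r+1$. For these $j$ the residue vanishes if and only if
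\[
p^{r+1}\nu+p\rho_rS_j\in\Z_p .
\]
This forces $S_r\equiv S_{r+1}$ modulo $p$. The relation $\sum y_\delta=0$ gives $S_r+S_{r+1}\equiv0$. Hence $p$ divides both numbers, which is condition~\eqref{odd}. Conversely, under this condition all residues of $k(x)$ vanish. Thus
\begin{equation}\label{split}
\cM(N)_p=k(\cY(N))\oplus\Sigma(N)_p .
\end{equation}

\smallskip
Suppose that $n=2r$. The cusps with $j\ne r$ impose the condition $p^{r+1}\nu\in\Z_p$, which is automatic for $r=1$. It says that $\psi\in D(M)\times D(p^{r+1})$. Put $X_d=p^ry_{p^rd}$. The relation $\sum y_\delta=0$ gives $p\mid\sum X_d$, so the term $\lambda(ac')$ drops out of~\eqref{total}. The conditions at $j=r$ become
\[
\Lambda(x,\psi)\equiv\frac1p\sum_dX_d\,\lambda((c',d))\mod\Z_p\qquad\text{for all }c'\mid M,
\]
where
\[
\Lambda(x,\psi)=p^r\nu+\rho_r\sum_dX_d+\frac1{2p}\sum_dX_d\,\lambda(d)\ \in\ p^{-1}\Z_p/\Z_p .
\]
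The case $c'=1$ says that $\Lambda(x,\psi)=0$. We have
\[
\sum_dX_d\,\lambda((c',d))\equiv\sum_{\ell^i\mid c',\ i\ge1}\lambda(\ell)\sum_{d\mid M,\ \ell^i\mid d}X_d\mod p,
\]
so the remaining conditions are equivalent to~\eqref{even}. Therefore
\begin{equation}\label{kerL}
\cM(N)_p\cong D\times\ker\bigl(\Lambda:\ \cY(N)\times D(p^{r+1})\to p^{-1}\Z_p/\Z_p\bigr).
\end{equation}
The homomorphism $\Lambda$ is surjective on $D(p^{r+1})\cong C_r$. Hence $\cM(N)_p/\Sigma(N)_p\cong\cY(N)$ in this case too.

\smallskip
It remains to find the cyclic factors. We have $\cX(N)\cong A_{r-1}\times C_r^{\,m}$, where $m=2t$ for odd $n$ and $m=t$ for even $n$. On $C_r^{\,m}$, the sum of all coordinates and the $s$ sums in~\eqref{odd} or~\eqref{even} are linearly independent modulo $p$. So they can be taken as part of a coordinate system. The relation $\sum x_\delta=0$ eliminates the first of them, and we get
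\[
\cY(N)\cong A_{r-1}\times C_{r-1}^{\,s}\times C_r^{\,m-1-s}.
\]
With~\eqref{split} this gives the second row of the table. For $n=2$ the map $\Lambda$ is bijective on $D(p^2)$, so the kernel in~\eqref{kerL} is isomorphic to $\cY(N)$. This gives the first row.

Let $n=2r\ge4$. The map $\Lambda$ vanishes on the elements killed by $p^{r-2}$, since for them $p^2\mid X_d$ and $p^r\nu\in\Z_p$. Consider the element of $\cY(N)$ with $x_{p^r}=-x_{p^{r-1}}=p^{1-r}$ and all other coordinates zero. It has order $p^{r-1}$, and $\Lambda$ takes on it the value $p\rho_r\ne0$. So in a decomposition of $\cY(N)\times C_r$ into cyclic groups, the smallest factor on which $\Lambda$ is nonzero has order $p^{r-1}$. Subtracting multiples of its generator from the other generators, we may assume that $\Lambda$ vanishes on all other factors. Passing to the kernel then replaces one factor $C_{r-1}$ by $C_{r-2}$, and we obtain the third row.
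\end{proof}

\end{document}
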